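\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\J}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\res}{\varphi_{\mathrm{res}}}
\newcommand{\eff}{\varphi_{\mathrm{eff}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\newcommand{\hypothesis}[2]{\begin{itemize}\item[\textup{(#1)}]\quad #2\end{itemize}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Van Hove limits from Euler's formula]{Repeated Interaction Quantum Systems:
van Hove Limits from Euler's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

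\begin{abstract}
We give a short proof of Vargas's theorems on the two weak coupling limits of a
repeated interaction system described by arbitrary von Neumann algebras. The
evolution is cut into a fixed number of blocks, and both limits follow from the
formula $(1+sL/N)^N\to\e^{sL}$, without Davies's theorem. For a small system of
finite dimension we then obtain the asymptotic states, with their error
estimates, from a contraction argument instead of analytic perturbation theory.
A spin model shows that the order of the error in the short interaction regime
cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

In a repeated interaction system, a small system $\mathscr S$ meets the elements
$\mathscr E_1,\mathscr E_2,\dots$ of an infinite chain one after another. We take
the elements to be identical and identically prepared, and every encounter to
have the same duration $\tau$ and the same interaction, of strength $\lambda$.
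The effect of $n$ encounters on the observables of $\mathscr S$ is then the
$n$-th power of a single completely positive map $T$. See \cite{BJM2} for a survey.

When the coupling is weak one expects a markovian effective dynamics, the van Hove
limit, to emerge at times of order $1/(\lambda^2\tau)$. For time-independent
hamiltonians such results go back to Davies \cite{Da}. For repeated interactions,
Attal and Joye \cite{AJ} established the limit for finite systems in two regimes:
$\lambda\to0$ with $\tau$ fixed, and $\tau\to0$ with $\lambda^2\tau\to0$. Vargas
\cite{V} extended both to arbitrary von Neumann algebras. He also showed that,
for a finite small system, the effective dynamics determines to leading order the
periodic asymptotic state of Bruneau, Joye and Merkli \cite{BJM}. The proofs in
\cite{AJ,V} first construct a continuous semigroup which interpolates or
approximates the powers of $T$, and then apply a version of Davies's averaging
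theorem to it. The asymptotic states are studied in \cite{V} through the
branching of analytic eigenprojections.

Related product formulas have since been proved by term by term expansion
\cite{EH}, by the mean ergodic decomposition \cite{Be,BZ}, and by integration by
parts \cite{BFGY}. Those works deal with averages that converge in operator norm,
whereas \cite{V} assumes only strong convergence.

This article has two purposes:
\begin{itemize}
\item To obtain both van Hove limits of \cite{V} from one elementary argument. In
the interaction picture, $T^n$ is a product of maps close to the identity. We cut
it into $N$ blocks and linearize each of them. As $N$ is \emph{fixed}, the strong
limit can be taken factor by factor, and it is $(1+sL/N)^N$. No interpolating
semigroup, Gronwall inequality, summation by parts or compactness of orbits is
needed.
\item To deduce the results on asymptotic states directly from these limits, for
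both regimes at once.
\end{itemize}
Along the way, the gap in the spectrum of the free evolution and the analytic
parametrization of $(\lambda,\tau)$ assumed in \cite{V} become unnecessary. Two
statements of \cite{V} need a correction, and we prove them in corrected form: a
factor $1/\tau$ is missing from a generator (Remark \ref{factor}), and one error
term is of first rather than second order (Remark \ref{rate}).

The devices we use are not new in themselves. Subdividing the time interval is
classical in the method of averaging \cite{BM}, and a growing number of blocks is
used for products in Banach algebras in \cite{AN}. The contraction argument is
that of Doeblin and Dobrushin for Markov chains; see \cite{SW} for its use in
perturbing the fixed points of quantum channels.

\section{Mathematical setup}

We follow the notation of \cite{V}. The small system and a chain element are
described by von Neumann algebras $M_S$ and $M_E$, regarded as subalgebras of
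$M=M_S\otimes M_E$. Their free evolutions are $*$-weakly continuous automorphism
groups $\alpha_S^t$ and $\alpha_E^t$, and
$\alpha_{SE}^t=\alpha_S^t\otimes\alpha_E^t$. The chain elements start in a normal
KMS state $\omega_E$. We use two standard properties of such a state: it is
$\alpha_E^t$-invariant, and $\omega_E(uy)=\omega_E(yu)$ whenever $u$ is
$\alpha_E^t$-invariant. The normal conditional expectation
$\E_S=\mathrm{Id}\otimes\omega_E:M\to M_S$ therefore satisfies
$\E_S\alpha_{SE}^t=\alpha_S^t\E_S$.

Let $v=v^*\in M$ and $v(t)=\alpha_{SE}^t(v)$. Adding $\J\lambda[v,\cdot]$ to the
generator of $\alpha_{SE}^t$ gives the automorphism group
\begin{gather*}
\varphi_{SE}^t=\Bigl\{1+\sum_{k\geq1}(\J\lambda)^k\varphi_{SE,k}^t\Bigr\}\alpha_{SE}^t,\\
\varphi_{SE,k}^t=\int_{0\leq t_1\leq\dots\leq t_k\leq t}dt_1\cdots dt_k\
[v(t_1),\cdot]\cdots[v(t_k),\cdot],
\end{gather*}
the integrals being $*$-weak. Put
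$V(t)=\E_S\varphi_{SE}^t\alpha_{SE}^{-t}|_{M_S}$. This map is normal, unital and
completely positive, hence a contraction. The one-step map and the reduced
evolution are
\[
T=V(\tau)\alpha_S^\tau,\qquad
\res^t=T^nV(t_1)\alpha_S^{t_1}\quad(t=n\tau+t_1,\ n\in\N,\ 0\leq t_1<\tau).
\]
Throughout, $\lambda\neq0$, $\tau>0$, and we write
\[
\eps=\lambda^2\tau^2,\qquad B_\tau=-\tau^{-2}\,\E_S\varphi_{SE,2}^\tau|_{M_S}.
\]
The interaction is assumed to be off-diagonal:
\hypothesis{H1}{$v=p_0v(1-p_0)+(1-p_0)vp_0$ for some $\alpha_E^t$-invariant
projection $p_0\in M_E$.}

\begin{proposition}\label{step}
Suppose that \textup{(H1)} holds and let $C=\cosh(2\norm v)$. For $\eps\leq1$ and
$0\leq t\leq\tau$,
\[
\norm{V(t)-1}\leq C\eps,\qquad\norm{V(\tau)-1-\eps B_\tau}\leq C\eps^2.
\]
\end{proposition}
\begin{proof}
Conjugation by the invariant unitary $2p_0-1$ fixes $M_S$, preserves $\E_S$ and
changes the sign of every $v(t)$. Hence $\E_S\varphi_{SE,k}^t|_{M_S}=0$ for odd
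$k$. The term $k=2m$ in the series for $V(t)$ has norm at most
$\eps^m(2\norm v)^{2m}/(2m)!$. Sum over $m\geq1$ and over $m\geq2$, respectively.
\end{proof}

\section{Van Hove limit}

Two modes of convergence for bounded sequences in $B(M_S)$ occur in \cite{V}.
Writing $\rho F$ for $\rho\circ F$, they are:
\begin{enumerate}
\item \emph{strong convergence}, defined by the seminorms $|F|=\norm{Fx}$ with
$x\in M_S$, $\norm x\leq1$;
\item for normal maps, \emph{strong convergence on the predual}, defined by the
seminorms $|F|=\norm{\rho F}$ with $\rho\in(M_S)_*$, $\norm\rho\leq1$. The limit
is then normal as well.
\end{enumerate}
In both modes $|F|\leq\norm F$, and $F_j\to F$, $G_j\to G$ imply $F_jG_j\to FG$,
because
\[
F_jG_j-FG=F_j(G_j-G)+(F_j-F)G=(F_j-F)G_j+F(G_j-G).
\]
These are the only properties we need, so we treat the two modes together.

\subsection{A preliminary result}

Both regimes will be reduced to the convergence of the means
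\[
B_{\tau,n}=\frac1n\sum_{k=0}^{n-1}\alpha_S^{k\tau}B_\tau\alpha_S^{-k\tau}.
\]

\begin{theorem}\label{main}
Suppose that \textup{(H1)} holds, and let $(\lambda,\tau)$ run through a sequence
along which $\eps\to0$. Assume that, in one of the two modes,
$B_{\tau,n}\to L\in B(M_S)$ uniformly in $n\geq c/\eps$, for every $c>0$. Then,
for each seminorm of that mode and each $s_0>0$,
\[
\sup_{0\leq\lambda^2\tau t\leq s_0}
\bigl|\res^t\alpha_S^{-t}-\e^{\lambda^2\tau tL}\bigr|\longrightarrow0.
\]
In particular, the maps $\e^{sL}$, $s\geq0$, are unital positive contractions.
\end{theorem}
\begin{proof}
Passing to subsequences, it is enough to prove that
$\res^t\alpha_S^{-t}\to\e^{sL}$ when $t$ varies so that $\lambda^2\tau t\to s$.
Let $n=\lfloor t/\tau\rfloor$, so that $n\eps\to s$, and let
$V_k=\alpha_S^{k\tau}V(\tau)\alpha_S^{-k\tau}$. By Proposition \ref{step}, the
$V_k$ are contractions with $\norm{V_k-1}\leq C\eps$, and
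\[
\res^t\alpha_S^{-t}=T^n\alpha_S^{-n\tau}+O(\eps)=V_0V_1\cdots V_{n-1}+O(\eps).
\]
If $s=0$, this is $1+O(n\eps+\eps)$ and we are done. Otherwise fix $N\geq1$, put
$n_i=\lfloor in/N\rfloor$, and consider, for $0\leq i<N$, the blocks and their
linearizations
\[
W_i=V_{n_i}\cdots V_{n_{i+1}-1},\qquad
\Lambda_i=1+\sum_{n_i\leq k<n_{i+1}}(V_k-1).
\]
For $1\leq i\leq N$, Proposition \ref{step} and the hypothesis give
\[
\sum_{k<n_i}(V_k-1)=n_i\eps\,B_{\tau,n_i}+O(n\eps^2)\longrightarrow\frac{is}NL.
\]
Taking differences, $\Lambda_i\to1+sL/N$ for each $i$, and therefore
\begin{equation}\label{euler}
\Lambda_0\cdots\Lambda_{N-1}\longrightarrow(1+sL/N)^N.
\end{equation}

Next, let $h=2Cs/N$. Eventually the sum of $\norm{V_k-1}$ over any block is at
most $h$, so that every partial product within a block is at distance at most $h$
from $1$. The telescoping identity
\[
W_i-\Lambda_i=\sum_{n_i\leq k<n_{i+1}}(V_{n_i}\cdots V_{k-1}-1)(V_k-1)
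\]
then gives $\norm{W_i-\Lambda_i}\leq h^2$. As the $W_i$ are contractions,
\[
\norm{\Lambda_0\cdots\Lambda_{N-1}-W_0\cdots W_{N-1}}\leq(1+h^2)^N-1.
\]
Together with \eqref{euler}, this shows that
\[
\limsup\bigl|\res^t\alpha_S^{-t}-\e^{sL}\bigr|
\leq\e^{4C^2s^2/N}-1+\bigl\|(1+sL/N)^N-\e^{sL}\bigr\|.
\]
The right side vanishes as $N\to\infty$.
\end{proof}

\subsection{The regime $\lambda\to0$}

Fix $\tau$ and let $K=\E_S\varphi_{SE,2}^\tau|_{M_S}=-\tau^2B_\tau$. The next
result is \cite[Theorem 3.2 and Corollary 3.3]{V}.

\begin{theorem}\label{lambda}
Suppose that \textup{(H1)} holds, together with
\hypothesis{H2a}{$\spec\alpha_S^\tau$ is not the whole unit circle.}
Let $A_0=\log\alpha_S^\tau$, for any branch of the logarithm analytic near
$\spec\alpha_S^\tau$, and assume that
\hypothesis{H3a}{$\displaystyle K^\natural=\lim_{r\to\infty}\frac1r\int_0^rdt\
\e^{tA_0}K\e^{-tA_0}$ exists strongly.}
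Then $\eff^s=\e^{-sK^\natural/\tau}$ is a norm-continuous contraction semigroup
and, for all $x\in M_S$ and $s_0>0$,
\[
\lim_{\lambda\to0}\sup_{0\leq s\leq s_0}
\bigl\|\bigl(\res^{s/\lambda^2}\alpha_S^{-s/\lambda^2}-\eff^s\bigr)x\bigr\|=0.
\]
The same holds with $T^n\alpha_S^{-n\tau}$,
$n=\lfloor s/(\lambda^2\tau)\rfloor$, in place of
$\res^{s/\lambda^2}\alpha_S^{-s/\lambda^2}$.
\end{theorem}
\begin{proof}
We only have to replace an integral by a sum. For this we use the identity
\[
\sum_{k=0}^{n-1}\e^{kz}-\int_0^ndt\ \e^{tz}=(\e^{nz}-1)g(z),\qquad
g(z)=\frac1{\e^z-1}-\frac1z,
\]
where $g$ is analytic outside $2\pi\J\Z\setminus\{0\}$. Let $D=[A_0,\cdot]$ act on
$B(M_S)$. Left and right multiplications commute, so each point of $\spec D$ has
the form $\log z-\log w$ with $z,w\in\spec\alpha_S^\tau$. If such a point lies in
$2\pi\J\Z$, then $z=w$ and the point is $0$. Thus $g(D)$ is a bounded operator.
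Moreover, $\e^{nD}$ is conjugation by $\alpha_S^{n\tau}$, an isometry. Putting
$z=D$ and applying the identity to $K$, we get
\[
\Bigl\|\frac1n\sum_{k=0}^{n-1}\alpha_S^{k\tau}K\alpha_S^{-k\tau}
-\frac1n\int_0^ndt\ \e^{tA_0}K\e^{-tA_0}\Bigr\|\leq\frac2n\norm{g(D)K}.
\]
Hence $B_{\tau,n}\to L=-K^\natural/\tau^2$ strongly as $n\to\infty$. Apply Theorem
\ref{main} with $t=s/\lambda^2$ or $t=\tau\lfloor s/(\lambda^2\tau)\rfloor$; in
both cases $|\lambda^2\tau t-\tau s|\leq\eps$.
\end{proof}

\begin{remark}\label{factor}
The generator is printed in \cite{V} without the factor $1/\tau$, which is
correct in time units where $\tau=1$. The need for the factor is already visible
when $\alpha_S^t$ is trivial: then $T=1-\lambda^2K+O(\lambda^4)$, so that
$T^{\lfloor s/(\lambda^2\tau)\rfloor}\to\e^{-sK/\tau}$.
\end{remark}

\begin{remark}
The logarithm served only to translate (H3a). By Theorem \ref{main}, the
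conclusion holds whatever the spectrum of $\alpha_S^\tau$, as soon as the means
$\frac1n\sum_{k<n}\alpha_S^{k\tau}K\alpha_S^{-k\tau}$ have a strong limit
$K^\natural$.
\end{remark}

\subsection{The regime $\tau\to0$, $\lambda^2\tau\to0$}

Let $B_0=-\frac12\E_S[v,\cdot]^2|_{M_S}$. The hypotheses are now
\hypothesis{H2b}{$\displaystyle L=\lim_{r\to\infty}\frac1r\int_0^rdt\
\alpha_S^tB_0\alpha_S^{-t}$ exists in one of the two modes,}
\hypothesis{H3b}{$t\mapsto[v(t),\cdot]\in B(M)$ is norm continuous.}
By (H3b), the quantity
$\Delta(\tau)=\sup_{0\leq t\leq\tau}\norm{[v(t)-v,\cdot]}$ tends to $0$ with
$\tau$. The next result contains \cite[Theorem 3.5]{V}.

\begin{theorem}\label{tau}
Suppose that \textup{(H1)}, \textup{(H2b)} and \textup{(H3b)} hold, and put
$\eff^s=\e^{sL}$. Along any sequence with $\tau\to0$ and $\lambda^2\tau\to0$,
\[
\res^{s/(\lambda^2\tau)}\alpha_S^{-s/(\lambda^2\tau)}\longrightarrow\eff^s
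\]
in the mode of \textup{(H2b)}, uniformly for $s$ in any interval $[0,s_0]$.
Whichever that mode is, for every $\rho\in(M_S)_*$,
\begin{equation}\label{predual}
\sup_{0\leq s\leq s_0}\bigl\|\rho\bigl(\res^{s/(\lambda^2\tau)}
\alpha_S^{-s/(\lambda^2\tau)}-\eff^s\bigr)\bigr\|\longrightarrow0.
\end{equation}
\end{theorem}
\begin{proof}
For $t_1,t_2\in[0,\tau]$, the map
$G(t_1,t_2)=-\frac12\E_S[v(t_1),[v(t_2),\cdot]]$ on $M_S$ is within
$2\norm v\Delta(\tau)$ of $G(0,0)=B_0$. Now $B_\tau$ is the mean value of $G$ over
the triangle $0\leq t_1\leq t_2\leq\tau$, while
$\alpha_S^tB_0\alpha_S^{-t}=G(t,t)$. Hence
\begin{equation}\label{Btau}
\norm{B_\tau-\alpha_S^tB_0\alpha_S^{-t}}\leq4\norm v\Delta(\tau),
\qquad0\leq t\leq\tau.
\end{equation}
Conjugating by $\alpha_S^{k\tau}$ and averaging over $t$ and $k$, we find
\[
\Bigl\|B_{\tau,n}-\frac1{n\tau}\int_0^{n\tau}dt\ \alpha_S^tB_0\alpha_S^{-t}\Bigr\|
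\leq4\norm v\Delta(\tau).
\]
If $n\geq c/\eps$, then $n\tau\geq c/(\lambda^2\tau)\to\infty$. So Theorem
\ref{main} applies and gives the first claim. When (H2b) holds on the predual,
that claim is \eqref{predual}. For the other mode, \eqref{predual} is deduced from
it in Appendix \ref{app}.
\end{proof}

\begin{remark}
The proof in \cite{V} applies Davies's theorem on $(M_S)_*$, and so uses (H2b) in
the predual mode, although the hypothesis is written as a strong limit of maps on
$M_S$. The appendix is included so that \eqref{predual} is established under this
literal reading too. It is not used anywhere else.
\end{remark}

\section{Asymptotic state}

In this section $M_S\cong\mathrm M_d(\C)$, while $M_E$ remains arbitrary. Both
modes of convergence then coincide with norm convergence.

\subsection{A contraction lemma}

To control all large times, it suffices to know the evolution approximately at one
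time.

\begin{lemma}\label{doeblin}
Let $\omega_0$ be a state and $P=\omega_0(\cdot)1$. If
$\norm{T^m\alpha_S^{-m\tau}-P}\leq\frac12$ for some $m\geq1$, then $T$ has a unique
invariant state $\omega_*$, and
$\norm{\omega T^n-\omega_*}\leq2^{1-\lfloor n/m\rfloor}$ for every state $\omega$
and every $n$.
\end{lemma}
\begin{proof}
If $\psi$ is a difference of two states, then $\psi P=0$ and
\[
\norm{\psi T^m}=\norm{\psi(T^m\alpha_S^{-m\tau}-P)}\leq\tfrac12\norm\psi.
\]
By the contraction principle, $T^m$ fixes exactly one state $\omega_*$. It also
fixes $\omega_*T$, so $\omega_*T=\omega_*$. Iterating the inequality with
$\psi=\omega-\omega_*$ gives the estimate.
\end{proof}

\subsection{Application to the two regimes}

We can write $\alpha_S^t=\sum_\nu\e^{\J t\nu}Q_\nu$, with finitely many real
frequencies $\nu$ and spectral projections $Q_\nu$. Hence (H2a), (H3a) and (H2b)
hold automatically. In both regimes, the operator $L$ of Theorem \ref{main} has
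the form
\[
L=\langle\alpha_S^tB\alpha_S^{-t}\rangle.
\]
In the first, $B=B_\tau$ and $\langle\cdot\rangle$ is the Ces\`aro mean over
$t\in\tau\N$. In the second, $B=B_0$ and $\langle\cdot\rangle$ is the mean over
$t\geq0$. In either case $L$ commutes with $\alpha_S^\tau$. The following
corresponds to \cite[Theorems 4.3 and 4.5]{V}.

\begin{theorem}\label{state}
Suppose that \textup{(H1)} holds and, in the second regime, \textup{(H3b)}.
Assume that $\eff^s$ tends to a projection $P$ of rank one as $s\to\infty$. Let
$\lambda$ (first regime), or $\tau$ and $\lambda^2\tau$ (second regime), be small
enough. Then there is a $\tau$-periodic family of states $\omega_{\lambda,\tau}^t$
such that, for every state $\omega$,
\[
\norm{\omega\res^t-\omega_{\lambda,\tau}^t}\xrightarrow[t\to\infty]{}0.
\]
Furthermore, uniformly in $t$ and in $\norm x\leq1$,
\[
\omega_{\lambda,\tau}^t(x)=\frac1d\tr\bigl(P\alpha_S^t(x)\bigr)+
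\begin{cases}
O(\lambda^2)&\text{in the first regime,}\\
O(\lambda^2\tau+\Delta(\tau))&\text{in the second.}
\end{cases}
\]
\end{theorem}
\begin{proof}
Since $P$ is unital, positive and of rank one, $P=\omega_0(\cdot)1$ for the state
$\omega_0=\frac1d\tr(P\,\cdot)$. We have $\omega_0\e^{sL}=\omega_0$, and also
$\omega_0\alpha_S^\tau=\omega_0$, because $P\alpha_S^\tau=\alpha_S^\tau P=P$.

Fix $s>0$ with $\norm{\e^{sL}-P}\leq\frac14$. For small parameters, Theorem
\ref{lambda} or \ref{tau} shows that Lemma \ref{doeblin} applies with
$m=\lceil s/\eps\rceil$. The first claim follows, with
\[
\omega_{\lambda,\tau}^t=\omega_*\res^t=\omega_*V(t_1)\alpha_S^{t_1},
\qquad t=n\tau+t_1.
\]
By Proposition \ref{step},
$\norm{\omega_{\lambda,\tau}^t-\omega_0\alpha_S^t}\leq\norm{\omega_*-\omega_0}+C\eps$.
Moreover,
\[
\omega_*-\omega_0=(\omega_*-\omega_0)(\e^{sL}-P)-\int_0^sdr\ \omega_*L\e^{rL},
\]
so that $\norm{\omega_*-\omega_0}\leq\frac43s\norm{\omega_*L}$. It remains to
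estimate $\omega_*L$.

Write $V(\tau)=1+\eps(B+R)$. By Proposition \ref{step} and \eqref{Btau}, $R$ is
$O(\eps)$ in the first regime and $O(\eps+\Delta(\tau))$ in the second. The
equation $\omega_*T=\omega_*$ reads
\begin{equation}\label{fixed}
\omega_*(\alpha_S^{-\tau}-1)=\eps\,\omega_*(B+R).
\end{equation}
Let $\Pi=\langle\alpha_S^{-t}\rangle$. This is the sum of the $Q_\nu$ with
$\e^{\J\tau\nu}=1$ (in the second regime, once $\tau$ is small), and
$\Pi L=\Pi B\Pi$. Multiply \eqref{fixed} on the right first by $\Pi$, and then
instead by
$\sum_{\e^{\J\tau\nu}\neq1}(\e^{-\J\tau\nu}-1)^{-1}Q_\nu=O(1/\tau)$. This yields
\[
\omega_*B\Pi=O(\norm R),\qquad\omega_*(1-\Pi)=O(\eps/\tau)=O(\lambda^2\tau).
\]
Consequently
$\omega_*L=\omega_*B\Pi+\omega_*(1-\Pi)(L-B\Pi)=O(\norm R+\lambda^2\tau)$, as
required.
\end{proof}

\begin{remark}\label{rate}
In \cite[Theorem 4.5]{V} the second regime is treated only along curves on which
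$\tau$ is an analytic function of $\eta=\lambda^2\tau$ vanishing at $0$, by
expanding $T$ in powers of $\tau$. Theorem \ref{state} covers all small positive
$\tau$ and $\eta$, including the case $\lambda,\tau\to0$ left out there. If $v$ is
in the domain of the generator of $\alpha_{SE}^t$, for instance if $M_E$ is
finite-dimensional, then $\Delta(\tau)=O(\tau)$ and our error along those curves
is $O(\eta)$. The bound $O(\eta^2)$ stated in \cite{V} does not hold, as we show
next.
\end{remark}

\section{A concrete example}

Let $M_S=M_E=\mathrm M_2(\C)$, with matrix units $u_{kl}$, $k,l\in\{0,1\}$, and let
both hamiltonians equal $u_{11}$. Thus $\alpha_S^t(u_{01})=\e^{-\J t}u_{01}$. At
inverse temperature $\beta>0$, the state $\omega_E$ has density
$pu_{00}+qu_{11}$, where $p+q=1$ and $0<q<\frac12$. Take
\[
v=a^*\otimes u_{01}+a\otimes u_{10},\qquad a=u_{00}+u_{01},
\]
which satisfies (H1) with $p_0=u_{00}$. With the notation
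$\mathcal D_b(x)=b^*xb-\frac12(b^*bx+xb^*b)$, we have
$B_0=p\mathcal D_a+q\mathcal D_{a^*}$. Averaging removes the cross terms between
the two summands of $a$, so in the second regime
\[
L=\mathcal D_{u_{00}}+p\mathcal D_{u_{01}}+q\mathcal D_{u_{10}}=P-1,
\qquad P(x)=(px_{00}+qx_{11})1.
\]
Hence $\e^{sL}\to P$, and Theorem \ref{state} gives $\omega_*\to\omega_0$, where
$\omega_0(x)=px_{00}+qx_{11}$.

One computes $\omega_0(\mathcal D_au_{01})=-\frac12$ and
$\omega_0(\mathcal D_{a^*}u_{01})=p$. Evaluating \eqref{fixed} at $u_{01}$, we
obtain
\[
\omega_*(u_{01})=\frac{\eps}{\e^{\J\tau}-1}\bigl(p(q-\tfrac12)+o(1)\bigr)
=\J\lambda^2\tau\bigl(p(\tfrac12-q)+o(1)\bigr),
\]
whereas $\omega_0(u_{01})=0$. Along the curve $\lambda=1$, $\tau=\eta$, the error
in Theorem \ref{state} is therefore exactly of order $\eta$.

\appendix
\section{From the algebra to its predual}\label{app}

Here $M_S$ is again arbitrary. Call $\Phi\in B(M_S)$ \emph{inner} if
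$\Phi(x)=\sum_ia_i^*xa_i$ with $a_i\in M_S$ and $\sum_ia_i^*a_i=1$, the sums being
$*$-weak. Inner maps are stable under composition and under conjugation by
automorphisms.

The maps $V(t)$ are inner. Indeed, $\varphi_{SE}^t\alpha_{SE}^{-t}=w^*(\cdot)w$
for a unitary $w\in M$ \cite[Section 5.4.1]{BR}. In the standard representation of
$M_E$, let $\Omega$ be a vector representing $\omega_E$ and $(e_i)$ an orthonormal
basis. Then $w(\xi\otimes\Omega)=\sum_ia_i\xi\otimes e_i$ defines suitable
$a_i\in M_S$. It follows that every $\res^t\alpha_S^{-t}$ is inner.

As in Theorem \ref{main}, it suffices to check \eqref{predual} along convergent
sequences of values of $s$. So the next proposition completes the proof of Theorem
\ref{tau}. It rests on three classical facts:
\begin{itemize}
\item[(a)] A weak-$*$ convergent sequence of states on a von Neumann algebra
converges weakly \cite[Corollary 3.3]{ADG}.
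\item[(b)] A sequence of density matrices which converges weakly in the Banach
space of trace class operators converges in trace norm \cite{DA}.
\item[(c)] A bounded sequence in a Banach space tends weakly to $0$ if it tends to
$0$ on every extreme point of the dual unit ball \cite{Ra}.
\end{itemize}

\begin{proposition}
If a sequence of inner maps $\Phi_j$ converges strongly to $\Phi$, then
$\norm{\rho\Phi_j-\rho\Phi}\to0$ for every $\rho\in(M_S)_*$.
\end{proposition}
\begin{proof}
We may assume that $\rho$ is a state. We first pass to finite sums. Write
$\Phi_j=\sum_ia_{ji}^*(\cdot)a_{ji}$ for $j\geq1$ and fix $\gamma>0$. Choose finite
sets $I_j$ such that $r_j=\sum_{i\notin I_j}a_{ji}^*a_{ji}$ satisfies
$\rho(r_j)\leq\gamma4^{-j}$. Put $h_k=\sum_{j\leq k}2^jr_j$ and
$c_k=(1+h_k)^{-1}$. The $c_k$ decrease strongly to a positive contraction
$c\in M_S$. From $1-c_k\leq h_k$ and $c_kh_kc_k\leq1$ we get
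$\rho(1-c)\leq\gamma$ and $cr_jc\leq2^{-j}$. Let
$\Psi_j=\sum_{i\in I_j}ca_{ji}^*(\cdot)a_{ji}c$. The Cauchy--Schwarz inequality,
and the fact that a completely positive map attains its norm at $1$, give
\[
\norm{\rho-\rho(c\cdot c)}\leq2\sqrt\gamma,\qquad
\norm{c\Phi_j(\cdot)c-\Psi_j}\leq2^{-j}.
\]
In particular $\Psi_j\to c\Phi(\cdot)c$ strongly. If $\rho\Psi_j$ is norm Cauchy,
it follows that $\limsup\norm{\rho\Phi_j-\rho\Phi}\leq4\sqrt\gamma$, which proves
the proposition.

Consider first a pure state $\omega$, not necessarily normal, with its irreducible
GNS representation on $\mathcal H_\omega$. By Kaplansky's density theorem, the
trace class of $\mathcal H_\omega$ is isometrically a closed subspace of $M_S^*$.
Since $I_j$ is finite, $\omega\Psi_j$ is given by a positive operator of finite
rank in that subspace. The sequence $\omega\Psi_j$ converges weak-$*$. Either its
norms tend to $0$, or we can normalize it and apply (a) and (b). In both cases it
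converges in norm.

Now take $j_k,j_k'\to\infty$ and self-adjoint contractions $x_k\in M_S$, and let
$y_k=(\Psi_{j_k}-\Psi_{j_k'})x_k$. We have just seen that $\omega(y_k)\to0$ for
every pure $\omega$. For the self-adjoint part of $M_S$, the extreme points of the
dual unit ball are the pure states and their negatives, so (c) gives
$\rho(y_k)\to0$. The norm of a hermitian functional is its supremum over
self-adjoint contractions, and hence $\rho\Psi_j$ is norm Cauchy.
\end{proof}

\end{document}
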